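# Uniqueness and weak contraction for convex gradient flows on Finsler manifolds: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohta and Zhao proved that geodesically λ-convex functions on forward complete Finsler manifolds have gradient curves, and asked whether a weak contraction estimate holds. We determine exactly when their existence theorem can be upgraded to well-posedness. Gradient curves of all such functions are unique if and only if the dimension is at most two or the metric is of Randers type. In these cases we prove quantitative stability. In all other cases uniqueness fails for a function of class $C^{1,\alpha}$ for every $\alpha<1$. On a Minkowski space, contraction up to a constant holds if and only if the dimension is at most two or the norm is Euclidean.

## 1. Introduction

Let $(M,F)$ be an $n$-dimensional Finsler manifold with distance $d$. Thus $F$ is positively homogeneous and smooth off the zero section, and $g_v=\frac12\partial_v^2F^2$ is positive definite. Reversibility is not assumed. A *Minkowski norm* is such a function on a vector space. It is *Randers* if its unit sphere is an ellipsoid, and *Euclidean* if this ellipsoid is centred at $0$. The manifold is Randers if all its tangent norms are.

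A function $\phi:M\to\mathbb R$ is *$\lambda$-convex* if any $x,y$ are joined by a minimal geodesic $c$ with
$$\phi(c(t))\le(1-t)\phi(x)+t\phi(y)-\tfrac\lambda2t(1-t)d^2(x,y).$$
Let $\mathfrak L=\frac12\partial_vF^2$ be the Legendre transform and $\partial\phi$ the Fréchet subdifferential. A *gradient curve* is a locally absolutely continuous curve with
$$-\mathfrak L(\xi'(t))\in\partial\phi(\xi(t))\quad\text{for a.e. }t.$$
For $\phi\in C^1$ this reads $\xi'=\nabla(-\phi)(\xi)$. For continuous $\lambda$-convex $\phi$, these are the curves of maximal slope (Lemma 1).

### Previous results

Ohta and Zhao [OZ, Theorem 1.1 and Corollary 4.19] proved the following on a forward complete Finsler manifold. Gradient curves of $C^1$ functions exist locally in time. For a lower semicontinuous $\lambda$-convex $\phi:M\to\mathbb R$, every point is the initial point of a curve of maximal slope on $[0,\infty)$, and this curve converges to the minimizer if $\lambda>0$. In [OZ, §4.5] they pose the problem of finding any weak contraction estimate on Finsler manifolds or normed spaces.

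The usual contraction property fails on normed spaces [OS]. Ohta [O] showed that it characterizes inner products among strictly convex norms. He notes that no quantitative estimate is known and that even uniqueness is open (see also [AGS, p. 4]). The examples of non-uniqueness recalled there use norms that are not strictly convex. In [O, Remark 3.3] he proposes the estimate
$$F(\zeta(t)-\xi(t))\le C\,F(\zeta(0)-\xi(0))\tag{1.1}$$
for gradient curves $\xi,\zeta$ of convex functions, with $C$ depending only on the norm.

Shimoyama [S] extended the regularizing effects of [OZ] in symmetric spaces and transferred uniqueness between exponents. Uniqueness is known for special functionals such as the entropy [G]. It also follows from evolution variational inequalities, but these can fail for affine functions on a normed plane [L, Proposition 8.9]. To my knowledge, both uniqueness and (1.1) have remained open.

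### New results

**Theorem A.** *Let $(M,F)$ be forward complete.*

1. *Suppose that $n\le2$ or that $F$ is Randers. Let $\phi$ be continuous and $\lambda$-convex, $\lambda\in\mathbb R$. Then exactly one gradient curve $t\mapsto S_tx$ starts at each $x$. For each compact $Z\subset M$ and $T<\infty$ there are $C$ and $\beta\in(0,1]$ with*
$$d(S_tx,S_ty)\le C\,d(x,y)^\beta\qquad(x,y\in Z,\ 0\le t\le T).$$
*If $n\le2$, one can take $\beta=1$.*

2. *Suppose that $n\ge3$ and that $F(x_0,\cdot)$ is not Randers. Then there is a function $\phi\in\bigcap_{\alpha<1}C^{1,\alpha}_{\rm loc}(M)$ with two distinct gradient curves starting at $x_0$. It is $\lambda$-convex for some $\lambda\in\mathbb R$, and $1$-convex along all geodesics near $x_0$. On a Minkowski space it can be taken globally $1$-convex.*

Part 1 includes the Funk metric, the model example of [OZ]. For reversible metrics in dimension at least three, Theorem A says that uniqueness characterizes Riemannian manifolds. The regularity in part 2 is optimal in the Hölder scale, because $\nabla(-\phi)$ is locally Lipschitz when $\phi\in C^{1,1}_{\rm loc}$.

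**Theorem B.** *Let $F$ be a Minkowski norm on $\mathbb R^n$. Estimate (1.1) holds for all convex functions if and only if $n\le2$ or $F$ is Euclidean. More precisely:*

1. *Let $n\le2$ and, with extrema over nonzero vectors, put*
$$c_F=\min_{v,z}\frac{g_v(z,z)}{F^2(z)},\qquad C_F=\frac{\max_v\det g_v}{\min_v\det g_v}\,\max_{v,z}\frac{g_v(z,z)}{F^2(z)}.$$
*For every $\lambda$-convex $\phi:\mathbb R^n\to\mathbb R$ with $\lambda\ge0$,*
$$F(S_ty-S_tx)\le\sqrt{C_F/c_F}\;e^{-\lambda t/C_F}\,F(y-x).$$

2. *Let $n\ge3$ and let $F$ be non-Euclidean. For any $\varepsilon,R,t>0$ there is a $C^\infty$ strongly convex function with gradient curves $\xi,\zeta$ such that $F(\zeta(0)-\xi(0))<\varepsilon$ and $F(\zeta(t)-\xi(t))>R$.*

For Euclidean $F$ we have $c_F=C_F=1$, and part 1 is the classical sharp estimate.

The positive results come from a Lyapunov function for the linearized flow. For the counterexamples, the velocity runs around small loops on the unit sphere, and the Cartan tensor amplifies a transversal perturbation on each loop. For a non-Randers norm in dimension at least three, this costs so little speed that infinitely many loops fit into a finite time.

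## 2. Preliminaries

We work in coordinates, with Euclidean norm $|\cdot|$. Let $F^*$ be the dual norm and $V(x,p)=\frac12\partial_pF^{*2}$ the inverse of $\mathfrak L$. It is smooth for $p\ne0$ and $1$-homogeneous in $p$, hence locally Lipschitz. We have
$$\langle p,v\rangle\le\tfrac12F^2(x,v)+\tfrac12F^{*2}(x,p),\quad\text{with equality iff }v=V(x,p).\tag{2.1}$$

Locally, geodesics satisfy $|c''|\le\Gamma|c'|^2$, and short geodesics are unique minimizers. A continuous $\lambda$-convex function is locally bounded and $\lambda$-convex along short geodesics, so it is locally Lipschitz. The geodesic between nearby points $x,y$ differs from the segment by $O(t(1-t)|x-y|^2)$. Hence the function is *locally semiconvex*: locally $D^2\phi\ge-\Lambda I$ in the sense of distributions.

Conversely, if $f\in C^1$ and $D^2f\ge\mu I$ with $\mu\in\mathbb R$, mollification shows that along geodesics
$$(f\circ c)''\ge(\mu-\Gamma|df|)\,|c'|^2.\tag{2.2}$$

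For locally semiconvex $\phi$, let $p_\phi(x)$ be the unique element of $-\partial\phi(x)$ of least dual norm, and put $s_\phi=F^*(p_\phi)$. By the minimax theorem, $s_\phi$ is the descending slope.

Suppose $\phi_k\to\phi$ locally uniformly, $D^2\phi_k\ge-\Lambda I$ and $x_k\to x$. Subgradients of $\phi_k$ at $x_k$ are bounded and accumulate in $\partial\phi(x)$. Thus
$$\liminf s_{\phi_k}(x_k)\ge s_\phi(x).\tag{2.3}$$

The following facts are standard.

**Lemma 1.** *Let $\phi$ be locally semiconvex.*

*(a) A locally absolutely continuous curve $\xi$ is a gradient curve if and only if, for all $t$,*
$$\phi(\xi(t))+\frac12\int_0^t\big(F^2(\xi')+s_\phi^2(\xi)\big)\le\phi(\xi(0)).\tag{2.4}$$
*In that case $\xi$ is locally Lipschitz and $(\phi\circ\xi)'=-F^2(\xi')$ a.e.*

*(b) For $\phi_k$ as above, uniform limits of gradient curves of $\phi_k$ are gradient curves of $\phi$.*

*(c) A gradient curve has right derivative $V(\xi(t),p_\phi(\xi(t)))$ at every $t$.*

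*Proof.* (a) Applying the subgradient inequality on both sides of $t$ gives, for a.e. $t$,
$$(\phi\circ\xi)'=-\langle p,\xi'\rangle\quad\text{for all }p\in-\partial\phi(\xi(t)).$$
By (2.1), inequality (2.4) is therefore equivalent to $\mathfrak L\xi'=p_\phi(\xi)$ a.e. For a gradient curve,
$$F^2(\xi')=\langle\mathfrak L\xi',\xi'\rangle=\langle p_\phi,\xi'\rangle\le s_\phi F(\xi').$$
So $F^*(\mathfrak L\xi')\le s_\phi$, which forces $\mathfrak L\xi'=p_\phi$.

(b) Pass to the limit in (2.4), using (2.3), Fatou's lemma and lower semicontinuity of $\int F^2(\xi')$.

(c) Take $t=0$ and $p_0=p_\phi(\xi(0))$. Semiconvexity gives
$$\phi(\xi(0))-\phi(\xi(h))\le\langle p_0,\xi(h)-\xi(0)\rangle+O(h^2).$$
Let $w$ be a limit point of $(\xi(h)-\xi(0))/h$ as $h\downarrow0$. Divide (2.4) by $h$ and use Jensen's inequality and (2.3). This gives $\frac12F^2(w)+\frac12F^{*2}(p_0)\le\langle p_0,w\rangle$. Now apply (2.1). ∎

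## 3. Uniqueness and stability

### 3.1 A Lyapunov function

Fix a Minkowski norm. For a covector $p\ne0$ and a vector $z$, put
$$N=F^*(p),\quad v=V(p),\quad e=v/N,\quad G=DV(p)=g_e^{-1},$$
$$a=\langle p,z\rangle/N,\qquad w=z-ae.$$
Then $\langle p,w\rangle=0$. Define a positive definite quadratic form $Q$ in $z$, and an exponent $\gamma$, as follows.

- If $n=1$, let $Q=a^2$ and $\gamma=0$.
- If $n=2$, let $Q=a^2+K\det(e,z)^2$ and $\gamma=0$, where $K\ge\max_v\det g_v$.
- If $n\ge3$ and $F$ is Randers, write $F^*(p)=\|p\|+\langle p,W\rangle$, where $\|\cdot\|$ is Euclidean and $\|W\|\le\omega<1$. Let $\gamma=1/(1-\omega)$ and $Q=a^2+2\gamma\|w\|^2$.

**Lemma 2.** *Let $H$ be any positive semidefinite symmetric form. Let a dot denote differentiation along*
$$\dot p=-Hv,\qquad\dot z=-GHz.\tag{3.1}$$
*Then $(N^\gamma Q)^{\textstyle\cdot}\le-2N^\gamma H(z,z)$.*

*Proof.* We have $\dot N=-NH(e,e)$. Since $Gp=v$, we also have $\langle p,z\rangle^{\textstyle\cdot}=-2H(v,z)$. Hence
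$$\dot a=-aH(e,e)-2H(e,w),\qquad(a^2)^{\textstyle\cdot}=2H(w,w)-2H(z,z).\tag{3.2}$$
If $n=1$, then $w=0$ and we are done.

Let $n=2$. Put $D=\det(e,z)$ and let $(e,e^\perp)$ be $g_e$-orthonormal. Both $v$ and $z$ solve $\dot y=-GHy$, so $\det(v,z)^{\textstyle\cdot}=-\operatorname{tr}(GH)\det(v,z)$. Therefore $\dot D=-H(e^\perp,e^\perp)D$. As $w=\pm\sqrt{\det g_e}\,D\,e^\perp$,
$$(KD^2)^{\textstyle\cdot}=-\frac{2K}{\det g_e}H(w,w)\le-2H(w,w).$$
Adding (3.2) proves the claim.

In the Randers case, identify vectors and covectors using $\|\cdot\|$. Let $P$ be the orthogonal projection onto $p^\perp$, and put $\kappa=N/\|p\|\ge1/\gamma$. Then
$$e=p/\|p\|+W,\qquad G=e\otimes e+\kappa P,\qquad\dot e=-\kappa PHe.$$
With (3.2), this gives
$$\dot w=\dot z-\dot ae-a\dot e=H(e,w)e-\kappa PHw.$$
Since $H\ge0$,
$$(\|w\|^2)^{\textstyle\cdot}=2H(e,w)\langle W,w\rangle-2\kappa H(w,w)\le\gamma H(e,e)\|w\|^2-\kappa H(w,w).$$
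Thus $\dot Q\le-2H(z,z)+\gamma H(e,e)Q$. The derivative of $N^\gamma$ cancels the last term. ∎

### 3.2 Proof of Theorem A(1)

Existence on $[0,\infty)$ is the result of [OZ] quoted above.

Fix a point of $M$ and a chart centred there, and write $B_r$ for coordinate balls. We may assume that $\phi$ is Lipschitz and $D^2\phi\ge-\Lambda I$ on $B_5$. Mollifications $\phi_k\to\phi$ satisfy the same bounds on $B_4$. Choose $\tau>0$ so that gradient curves of $\phi$ or $\phi_k$ starting in $B_3$ move less than $1$ in time $\tau$. Let $S_t^k$ be the flow of $\phi_k$. All constants below are independent of $k$.

**Step 1: the linearized flow.** Along a nonconstant trajectory $x(t)$, the covector $p=-d\phi_k(x)$ never vanishes. Put $z=DS^k_t\,z(0)$ and $H=D^2\phi_k+\Lambda I\ge0$. Then
$$x'=v,\qquad p'=-Hv+\Lambda v,\qquad z'=-GHz+\Lambda Gz+V_xz.$$
Choose $K$ or $\omega$ uniformly on $B_4$. Then $Q(x,p,z)$ is smooth for $p\ne0$, is $0$-homogeneous in $p$, and is comparable to $|z|^2$. (The Randers data are smooth in $x$, being the even and odd parts of $F^*$.)

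The terms containing $H$ contribute a nonpositive amount to $(N^\gamma Q)'$, by Lemma 2. By homogeneity and the bound $N\le C$, the other terms contribute at most $CN^\gamma Q$. Gronwall's inequality gives
$$|z(t)|\le C\,N(t)^{-\gamma/2}|z(0)|,\qquad0\le t\le\tau.\tag{3.3}$$

**Step 2: points of small slope.** Let $\psi$ be $\phi$ or $\phi_k$, let $\xi$ be a gradient curve of $\psi$ in $B_4$, and let $x_*\in B_4$. Put $R=|\xi(t)-x_*|$. By Lemma 1(a), the Lipschitz bound and semiconvexity at $x_*$,
$$|\xi(t)-\xi(0)|^2\le Ct\big(\psi(\xi(0))-\psi(\xi(t))\big)\le C't\big(|\xi(0)-x_*|+s_\psi(x_*)R+R^2\big).$$
After decreasing $\tau$, we obtain
$$|\xi(t)-x_*|\le C\big(s_\psi(x_*)+|\xi(0)-x_*|^{1/2}\big),\qquad t\le\tau.\tag{3.4}$$

**Step 3: stability.** We claim that
$$|S_t^kx-S_t^ky|\le C|x-y|^\beta\qquad(x,y\in B_3,\ t\le\tau),\tag{3.5}$$
with $\beta=1$ if $\gamma=0$ and $\beta=2/(4+\gamma)$ otherwise. Let $x^\sigma$, $\sigma\in[0,1]$, be the segment from $x$ to $y\ne x$.

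Suppose $\gamma=0$. The map $\sigma\mapsto S_t^kx^\sigma$ is Lipschitz. Where $x^\sigma$ is not critical, (3.3) bounds its derivative. On the set where $x^\sigma$ is critical, the map equals $x^\sigma$, so its derivative is $y-x$ a.e. there. Integration gives (3.5).

Suppose $\gamma>0$, and put $\eta=|x-y|^\beta$. Let $t_*$ be the first time at which some trajectory from the segment has $N\le\eta$, or $t_*=\tau$ if there is none. For $t\le t_*$, (3.3) shows that the image of the segment has length at most $C\eta^{-\gamma/2}|x-y|=C\eta^2$. This bound also holds if $t_*=0$. If $t_*<\tau$, take a point $x_*$ of the image at time $t_*$ with $N\le\eta$. By (3.4), both endpoint trajectories stay within $C\eta$ of $x_*$ on $[t_*,\tau]$. This proves (3.5).

By Arzelà–Ascoli, a subsequence of $S^k$ converges uniformly to a map $S$ satisfying (3.5). Its trajectories are gradient curves of $\phi$ by Lemma 1(b). Also $S_{t+h}=S_tS_h$ on $B_2$ for $t+h\le\tau$.

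**Step 4: uniqueness.** Since the centre of the chart is arbitrary, it suffices to show that every gradient curve $\xi$ starting at $0$ equals $S_t0$ for a short time. If $s_\phi(0)=0$, this follows from (3.4).

Otherwise (2.3) gives $s_{\phi_k}\ge s_\phi(0)/2$ on a fixed ball about $0$, for all large $k$. By (3.3), the maps $S_t$ are uniformly Lipschitz near $0$ for small $t$. We now use the standard comparison with a Lipschitz semigroup (cf. [B, Chapter 2]).

For small $t$, the map $r\mapsto S_{t-r}\xi(r)$ is Lipschitz on $[0,t]$. By Lemma 1(c),
$$|S_{t-r-h}\xi(r+h)-S_{t-r}\xi(r)|\le C|\xi(r+h)-S_h\xi(r)|=o(h).$$
So this map is constant, and $\xi(t)=S_t0$.

Finally, cover the compact curve $\{S_tx:0\le t\le T\}$ by finitely many balls $B_1$ of such charts and compose the local estimates. This gives the asserted estimate near $x$. Compactness gives it on $Z$. ∎

### 3.3 Proof of Theorem B(1)

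The mollifications satisfy $D^2\phi_k(z,z)\ge\lambda F^2(z)$. Their linearized flows are exactly (3.1) with $H=D^2\phi_k$. In particular $N$ is nonincreasing, so the flows are global.

For $n=2$, take $K=\max\det g_v$ and note that $g_e(z,z)=a^2+\det g_e\,\det(e,z)^2$. For $n=1$ we have $Q=g_e(z,z)$. In both cases
$$c_FF^2(z)\le Q\le C_FF^2(z).$$
Lemma 2 gives $Q'\le-2\lambda Q/C_F$, and hence
$$F(z(t))\le\sqrt{C_F/c_F}\,e^{-\lambda t/C_F}F(z(0)).$$
Integrate along the segment from $x$ to $y$. If $\lambda=0$, treat critical points as in Step 3. If $\lambda>0$, there is at most one. Then let $k\to\infty$, using Lemma 1(b) and uniqueness. ∎

## 4. Tools for the counterexamples

### 4.1 Convex interpolation

The next lemma is a variant of the extension theorem of Azagra and Mudarra [AM], proved by duality as in [THG]. The idea of realizing a prescribed curve as a gradient curve by convex extension appears, in Euclidean space, in [DL].

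**Lemma 3.** *Let $(x_i,f_i,\zeta_i)_{i\in I}$ be a bounded family of points, numbers and covectors. Put*
$$B_{ij}=f_j-f_i-\langle\zeta_i,x_j-x_i\rangle.$$
*Let $\mathcal R\subset[2,3]$ be nonempty and at most countable. Suppose there are $\mu,c_r>0$ with*
$$B_{ij}\ge\mu|x_i-x_j|^2,\qquad B_{ij}\ge c_r|\zeta_i-\zeta_j|^r\qquad(i,j\in I,\ r\in\mathcal R).$$
*Then there is $f\in C^1(\mathbb R^n)$ with $D^2f\ge\mu I$, $f(x_i)=f_i$ and $df(x_i)=\zeta_i$, such that $df$ is locally Hölder with exponent $1/(r-1)$ for every $r\in\mathcal R$.*

*Proof.* Subtract the values and differentials of $\frac\mu2|x|^2$ from the data. The new $B_{ij}$ is at least half the old one. By boundedness, the second hypothesis persists with smaller $c_r$. It suffices to find a convex interpolant of the new data.

Choose $\varepsilon_r>0$, summable and so small that $\psi(\zeta)=\sum_r\varepsilon_r|\zeta|^r$ satisfies $\psi(\zeta_i-\zeta_j)\le B_{ij}$. Define
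$$\Phi(\zeta)=\sup_j\{\langle\zeta,x_j\rangle-f_j+\psi(\zeta-\zeta_j)\}.$$
This function is finite, convex and superlinear. At $\zeta_i$ the supremum is attained at $j=i$. Hence $\Phi(\zeta_i)=\langle\zeta_i,x_i\rangle-f_i$ and $x_i\in\partial\Phi(\zeta_i)$. The conjugate $f=\Phi^*$ is therefore finite and convex, with $f(x_i)=f_i$ and $\zeta_i\in\partial f(x_i)$.

Clarkson's inequality $|\frac{a+b}2|^r+|\frac{a-b}2|^r\le\frac12(|a|^r+|b|^r)$ gives
$$\Phi\Big(\frac{\zeta+\zeta'}2\Big)\le\frac{\Phi(\zeta)+\Phi(\zeta')}2-\psi\Big(\frac{\zeta-\zeta'}2\Big).$$
Let $\zeta\in\partial f(x)$ and $\zeta'\in\partial f(x')$. The subgradient inequalities for $\Phi$ at $\zeta$ and $\zeta'$ then yield
$$\langle\zeta-\zeta',x-x'\rangle\ge4\psi\big((\zeta-\zeta')/2\big).$$
Thus $|\zeta-\zeta'|^{r-1}\le C_r|x-x'|$. ∎

Put $L=\log F$. For a regular $C^1$ curve $c$, let $p_c=L_v(c,c')$, so that $\langle p_c,c'\rangle=1$. We will prescribe
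$$f(c(t))=-t,\qquad df(c(t))=-p_c(t).\tag{4.1}$$
Since $p_c=\mathfrak L(c'/F^2(c'))$, condition (4.1) makes $c$ a gradient curve of $f$ in the new time $\int_0^tF^2(c')$.

For these data the quantities $B_{ij}$ are
$$B(c_s,\tilde c_t)=s-t+\langle p_c(s),\tilde c(t)-c(s)\rangle.$$
For two curves $x$ and $y=x+z$, with $p=p_x$ and $q=p_y$, we have
$$B(c_s,c_t)=\int_s^t\big(\langle p_c(s),c'(r)\rangle-1\big)\,dr\qquad(c=x,y),\tag{4.2}$$
$$\begin{aligned}B(x_s,y_t)&=B(x_s,x_t)+\langle p(s),z(t)\rangle,\\ B(y_s,x_t)&=B(y_s,y_t)-\langle q(s),z(t)\rangle.\end{aligned}\tag{4.3}$$

### 4.2 Loops

Let $n\ge3$ and let $u_0$ be a unit vector of a Minkowski norm $F$. Put
$$E=\ker dF(u_0),\qquad h=D^2F(u_0)|_E,\qquad\mathsf C=D^3F(u_0)|_E.$$
Then $h=g_{u_0}|_E$ is an inner product, and $\mathsf C$ is twice the restriction of the Cartan tensor. On $E$ we also have $D^2L(u_0)=h$ and $D^3L(u_0)=\mathsf C$.

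The Cartan tensor at $u_0$ vanishes when one argument is $u_0$. So if $\mathsf C=0$ for every $u_0$, then $g_v$ is constant and $F$ is Euclidean.

Call $\mathsf C$ *reducible* if $\mathsf C(x,x,x)=\ell(x)h(x,x)$ for some linear form $\ell$ on $E$. Equivalently, the Matsumoto torsion vanishes at $u_0$. We use the following classical result.

**Theorem (Matsumoto–Hōjō [MH]; see also [MoH]).** *If $n\ge3$ and $\mathsf C$ is reducible at every unit vector, then the Minkowski norm $F$ is Randers.*

**Lemma 4.** *If $\mathsf C\ne0$, there are smooth $2\pi$-periodic maps $b,\nu:\mathbb R\to E$ with $h(\nu,\nu)=1$ such that $\mathsf C(b',\nu,\nu)$ has mean $4$. If $\mathsf C$ is not reducible, one can also arrange $h(b',\nu)=0$.*

*Proof.* By scaling $b$, any positive mean suffices. In both cases $\nu(\theta)=\cos\theta\,e_1+\sin\theta\,e_2$ for an $h$-orthonormal basis of a suitable plane $\Pi\subset E$.

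For the first claim, choose $\Pi$ with $\mathsf C|_\Pi\ne0$. Define $Y(\theta)\in\Pi$ by $h(Y,\cdot)=\mathsf C(\cdot,\nu,\nu)$ on $\Pi$. If $Y$ were constant, we would have $\mathsf C(x,y,z)=h(Y,x)h(y,z)$ on $\Pi$. For a unit $y\perp x$, symmetry would give $h(Y,x)=\mathsf C(y,x,y)=0$, so $\mathsf C|_\Pi=0$. Thus $Y$ is not constant. Let $b'$ be $Y$ minus its mean. The mean of $\mathsf C(b',\nu,\nu)$ equals that of $h(b',b')$, which is positive.

For the second claim, the function $\mathsf C(x,x,x)/h(x,x)$ is not linear, so it is nonlinear on some plane $\Pi$. Write $\mathsf C(\nu,\nu,\nu)=c_1+c_3$, where $c_j$ has frequency $j$ in $\theta$. Then $c_3\ne0$. Put $b'=c_3'\nu'$. This has mean zero and is orthogonal to $\nu$. Moreover
$$\mathsf C(b',\nu,\nu)=\tfrac13c_3'(c_1'+c_3'),$$
which has positive mean. ∎

## 5. Non-uniqueness

**Proposition 5.** *Let $F(x,v)$ be a Finsler metric near $0\in\mathbb R^n$. Suppose that $\mathsf C$ is not reducible at a unit vector $u_0$ of $F(0,\cdot)$. For every $\mu>0$ there is $f\in\bigcap_{\alpha<1}C^{1,\alpha}_{\rm loc}(\mathbb R^n)$ with $D^2f\ge\mu I$ and $df(0)=-F_v(0,u_0)$ that has two gradient curves starting at $0$, defined for a short time and meeting only at $0$.*

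*Proof.* Fix a small product of closed balls $U$ about $(0,u_0)$, and $C_0\ge1$ with $|v|,|F_x|\le C_0$ on $U$. Put
$$K=16+16(\mu+1)C_0^2.$$
We work on $[0,T]$ and decrease $T$ finitely many times. In particular, our curves and their velocities stay in $U$. Implicit constants may depend on $K$, but do not grow as $T$ decreases.

Put $\Omega(t)=\exp(t^{-1/4})$. The symbol $\mathfrak m$ stands for any quantity that is $O(\Omega^j)$ for some $j$ as $t\downarrow0$.

**Step 1: the first curve.** Take $b,\nu$ from Lemma 4 with $h(b',\nu)=0$. Define
$$\theta=-\Omega,\qquad a=\frac{t^{-3/2}}{\theta'}=\frac{4t^{-1/4}}{\Omega},\qquad u=u_0+a\,b(\theta),\qquad u(0)=u_0.$$
Both $a$ and $a'$ are $O(t^j)$ for every $j$. Hence $u'=t^{-3/2}b'(\theta)+O(1)$.

The function $u$ belongs to $C^\alpha[0,T]$ for every $\alpha<1$. Indeed, for $s\le t/2$ we have $|u(t)-u(s)|\le Ct\le2C|t-s|$. For $t/2\le s\le t$ and $j$ large,
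$$|u(t)-u(s)|\le C_j\min\{t^j,\ t^{-3/2}|t-s|\}\le C_\alpha|t-s|^\alpha.$$

Let $x$ solve
$$x'=v:=(1+Kt)\frac{u}{F(x,u)},\qquad x(0)=0.$$
Then $F(x,v)=1+Kt$ and $(x,v)=(0,u_0)+O(t)$. Since $b'\in E$ and $F_v(x,u)=F_v(0,u_0)+O(t)$, we have $(F(x,u))'=O(t^{-1/2})$. Therefore
$$v'=t^{-3/2}b'(\theta)+O(t^{-1/2}).\tag{5.1}$$
Put $p=L_v(x,v)$ and $A=L_{vv}(x,v)$.

**Step 2: a growing perturbation.** Let $m$ be the positive multiple of $\nu(\theta)-\langle p,\nu(\theta)\rangle v$ with $A(m,m)=1$. It is well defined for small $t>0$. It satisfies $\langle p,m\rangle=0$ and $m=\nu(\theta)+O(t)$. By (5.1) and $h(b',\nu)=0$,
$$\langle p',m\rangle=O(t^{-1/2}),\qquad A'(m,m)=t^{-3/2}\,\mathsf C(b',\nu,\nu)(\theta)+O(t^{-1/2}).\tag{5.2}$$

Fix a positive solution $\delta$ of
$$(\log\delta)'=\tfrac12A'(m,m)-t^{-3/2}.$$
Write $\frac12\mathsf C(b',\nu,\nu)=2+\Psi'$ with $\Psi$ periodic. The function $t^{-3/2}\Psi'(\theta)=a\,(\Psi\circ\theta)'$ has a bounded primitive, by integration by parts. Thus
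$$\log\delta=-2t^{-1/2}+O(1).$$
In particular,
$$\delta^\epsilon\,\mathfrak m\to0\quad\text{as }t\downarrow0,\text{ for every }\epsilon>0.\tag{5.3}$$
By the defining formulas, all derivatives of $u,v,p,A,m$ are $\mathfrak m$. Hence all derivatives of $\delta$ are $\delta\mathfrak m$.

Put $w=\delta m$ and $\eta=\frac12t^{-3/2}\delta^2$. Differentiating $A(m,m)=1$ gives $A(m',m)=-\frac12A'(m,m)$. So
$$A(w',w)=-2\eta.\tag{5.4}$$

**Step 3: the second curve.** Let
$$z=w+\eta v,\qquad y=x+z,\qquad q=L_v(y,y'),$$
with $\delta,\eta,z$ extended by zero at $t=0$. Then $z=O(\delta)$, and each of
$$z',\quad z'',\quad q-p,\quad(q-p)',\quad(F(y,y'))'-K$$
is $\delta\mathfrak m$. In particular $y(0)=0$, and $x',y',p,q\in C^\alpha[0,T]$ for every $\alpha<1$.

Taylor's formula, (5.3) and (5.4) give
$$\langle q-p,z\rangle=A(z',z)+O(|z|^2)+\delta^3\mathfrak m=-2\eta+O(\delta^2).$$
Hence
$$\langle p,z\rangle=\eta,\qquad-\langle q,z\rangle=\eta+O(\delta^2).\tag{5.5}$$

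**Step 4: two points on the same curve.** Let $c$ be $x$ or $y$, and put $\rho=F(c,c')$. By Euler's identity and Taylor's formula,
$$\rho(s)\langle p_c(s),c'(r)\rangle=F(c(s),c'(r))+O(|c'(r)-c'(s)|^2).$$
The right side differs from $\rho(r)$ by at most $C_0^2|r-s|+O(|r-s|^{3/2})$. Also $\rho'=K+o(1)$, and $\rho\le2$ for small $T$. Therefore
$$\frac{\langle p_c(s),c'(r)\rangle-1}{r-s}\ge\frac{K-C_0^2-1}{2}\ge\frac K4.$$
By (4.2), for either order of $s$ and $t$,
$$B(c_s,c_t)\ge\tfrac K8(s-t)^2.\tag{5.6}$$

**Step 5: points on different curves.** We claim that for $P\in\{p,q\}$, $s\in[0,T]$ and $t\in(0,T]$,
$$|\langle P(s)-P(t),z(t)\rangle|\le Ct^{-1/2}\delta(t)|s-t|+\delta(t)\mathfrak m(t)|s-t|^2.\tag{5.7}$$
Since $q-p$ is Lipschitz, it suffices to treat $P=p$.

For $s\ge t/2$, use Taylor's formula at $t$. By (5.2), $\langle p',z\rangle=O(t^{-1/2}\delta)$. Moreover $\sup_{[t/2,T]}|p''|=\mathfrak m(t)$, because $\Omega(t/2)\le\Omega(t)^2$. For $s<t/2$, the estimate $p=p(0)+O(t)$ gives $|p(s)-p(t)|\le Ct\le2C|s-t|$. This proves (5.7).

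For small $T$, the right side of (5.7) is at most $2(s-t)^2+Ct^{-1}\delta(t)^2$, and $t^{-1}\delta^2=o(\eta)$. Combining this with (4.3), (5.5) and (5.6), we get
$$\min\{B(x_s,y_t),B(y_s,x_t)\}\ge\big(\tfrac K8-2\big)(s-t)^2+\tfrac12\eta(t).\tag{5.8}$$
For $t=0$ this follows directly from (5.6).

**Step 6: interpolation.** For the pairs in (5.8), the squared distance between the points is at most $2C_0^2(s-t)^2+O(\delta(t)^2)$. By (5.3), their covectors differ by at most $C_\alpha(|s-t|+\delta(t))^\alpha$. For pairs on the same curve, these bounds hold without $\delta(t)$.

We have $K/8-2>2\mu C_0^2$ and $\eta/\delta^2\to\infty$. So for small $T$, (5.6) and (5.8) verify the hypotheses of Lemma 3 for the data (4.1) on both curves. Here we take $\mathcal R=\{2+1/j:j\ge1\}$ and $\alpha=2/r$.

The resulting function $f$ has the required regularity and convexity. After their time changes, $x$ and $y$ are gradient curves of $f$. If $x(s)=y(t)$, then $s=t$ by (4.1), and then $t=0$ by (5.5). ∎

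**Proof of Theorem A(2).** By the Matsumoto–Hōjō theorem, Proposition 5 applies in a chart centred at $x_0$. Since $df(0)$ does not depend on $\mu$, (2.2) shows that for large $\mu$ the function $f$ is $1$-convex along geodesics near $x_0$. On a Minkowski space it is globally $1$-convex for large $\mu$, and we take $\phi=f$.

In general take $\phi=\chi f$, where $\chi\ge0$ is a smooth cutoff, compactly supported in the chart and equal to $1$ near $x_0$. Then $D^2\phi\ge-CI$ in the chart. By (2.2), $\phi$ is $\lambda$-convex along all geodesics of $M$, for some $\lambda\le0$. Initial segments of the two curves are gradient curves of $\phi$, and they extend to $[0,\infty)$ by [OZ]. ∎

**Example ($\ell^r$ spaces).** The proof of Proposition 5 uses $F$ only near $(0,u_0)$. It therefore applies to the $\ell^r$ norm on $\mathbb R^n$ for $n\ge3$, $1<r<\infty$ and $r\ne2$.

At $u_0=n^{-1/r}(1,\dots,1)$ we have $E=\{\sum x_i=0\}$. Up to positive factors, $h(x,x)=\sum x_i^2$ and $\mathsf C(x,x,x)=(r-2)\sum x_i^3$. This cubic is nonzero on $E$, but it vanishes on the vectors $e_i-e_j$, which span $E$. So it is not reducible. Gradient curves of strongly convex $C^1$ functions can thus branch in each of these spaces.

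## 6. Failure of weak contraction

We prove Theorem B(2), which includes the non-Euclidean Randers norms.

**Step 1: periodic amplification.** Choose $u_0$ with $\mathsf C\ne0$, and take $b,\nu$ from the first part of Lemma 4. For a small constant $a>0$, put
$$u(t)=\frac{u_0+ab(t)}{F(u_0+ab(t))},\qquad\ell_t=dF(u(t)),\qquad h_t=D^2F(u(t)).$$
Let $m$ be the positive multiple of $\nu-\ell_t(\nu)u$ with $h_t(m,m)=1$. Then $u'=ab'+O(a^2)$ and $m=\nu+O(a)$. So the periodic function $h_t'(m,m)$ has mean $4a+O(a^2)$. Fix $a$ so small that this mean, denoted $4\sigma$, is positive, and that $\ell_s(u(r))\ge\frac12$ for all $r,s$.

Let $(\log\delta)'=\frac12h'_t(m,m)-\sigma$ with $\delta(0)=1$, and put $w=\delta m$. Then $\ell_t(w)=0$ and $h_t(w',w)=-\sigma\delta^2$. For $T\in2\pi\mathbb N$,
$$u(T)=u(0),\qquad w(T)=e^{\sigma T}w(0).\tag{6.1}$$

**Step 2: two curves.** Fix such a $T$, and choose $K$ with
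$$K>\sup_{r,s}|\partial_r\log\ell_s(u(r))|,\qquad K\sigma>\sup_t h_t(u',m)^2.\tag{6.2}$$
On $[0,T+1]$ define
$$x'=v=e^{Kt}u,\qquad\eta=\tfrac12\sigma e^{-2Kt}\delta^2,\qquad z=\epsilon w+\epsilon^2\eta v,\qquad y=x+z.$$
Then $p=e^{-Kt}\ell_t$ and $L_{vv}(v)(w',w)=-2\eta$. Therefore, as $\epsilon\downarrow0$,
$$\langle p,z\rangle=\epsilon^2\eta,\qquad-\langle q,z\rangle=\epsilon^2\eta+O(\epsilon^3).$$

By (6.2), $\partial_r\langle p(s),v(r)\rangle$ is positive, and it equals $K$ at $r=s$. By compactness, positivity persists for $y$ when $\epsilon$ is small. So (4.2) gives $B(c_s,c_t)\ge c_0(s-t)^2$ for $c=x,y$, with $c_0>0$ independent of $\epsilon$.

Put $\tau=s-t$. By (4.3), the quantities $B(x_s,y_t)$ and $B(y_s,x_t)$ equal
$$\tfrac K2\tau^2\pm\epsilon\tau\langle p',w\rangle(t)+\epsilon^2\eta(t)+O(|\tau|^3+\epsilon^3).$$
These quadratic forms are uniformly positive definite, since by (6.2)
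$$\langle p',w\rangle^2=e^{-2Kt}\delta^2h_t(u',m)^2<2K\eta.$$
For $|\tau|$ bounded away from zero, both quantities are at least $c_0\tau^2-O(\epsilon)$. So for small $\epsilon$ they are at least $c_1(\tau^2+\epsilon^2)$ for all $s,t$, with $c_1>0$.

The corresponding points and covectors differ by $O(|\tau|+\epsilon)$. On a single curve they differ by $O(|\tau|)$. Lemma 3 with $\mathcal R=\{2\}$ gives a strongly convex $f\in C^{1,1}_{\rm loc}$ satisfying (4.1) on both curves.

**Step 3: comparison at equal times.** The two time changes differ by $O(\epsilon)$. When the first gradient curve is at $x(T)$, the second is therefore at $y(t_\epsilon)$ with $t_\epsilon=T+O(\epsilon)$. We have
$$y(t_\epsilon)-x(T)=\epsilon w(T)+(t_\epsilon-T)v(T)+O(\epsilon^2),$$
$$y(0)-x(0)=\epsilon w(0)+O(\epsilon^2).$$
By (6.1), $v(T)$ is parallel to $u(0)$, while $w(0)$ is not. Measuring distance to the line $\mathbb Ru(0)$ gives
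$$\liminf_{\epsilon\to0}\frac{F(y(t_\epsilon)-x(T))}{F(y(0)-x(0))}\ge c_2\,e^{\sigma T},$$
with $c_2>0$ independent of $T$. Thus the expansion ratio can be made arbitrarily large.

The field $V(-df)$ is locally Lipschitz, so the flows of mollifications of $f$ converge to that of $f$. We may therefore take $f$ smooth and strongly convex.

Finally, if $\xi$ is a gradient curve of $f$ and $r,k>0$, then $t\mapsto r\xi(kt)$ is a gradient curve of $kr^2f(\cdot/r)$. Starting from a ratio greater than $R/\varepsilon$, this scaling gives the prescribed time and distances. ∎
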